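\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Floc}{\mathcal{F}_{\mathrm{loc}}}
\newcommand{\Fc}{\mathcal{F}_{\mathrm{c}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sep}{M/\!\!/G}

\begin{document}

\title{{\bf Optimal reduction\\ without properness hypotheses}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ortega's optimal reduction theorem obtains a symplectic manifold
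$\J^{-1}(\rho)/G_\rho$ from a canonical Lie group action on a Poisson
manifold, assuming that $G$ acts properly and that $G_\rho$ acts
properly on $\J^{-1}(\rho)$. We show that the second assumption
follows from the first, and we correct the example that has been
quoted to the contrary. We then drop the first assumption as well.
For an arbitrary canonical action, $\J^{-1}(\rho)/G_\rho$ is a
(possibly non-Hausdorff) symplectic manifold if and only if a linear
condition holds at a single point. For every noncompact connected
group there are actions where this condition fails. Finally, we give
a form of reduction that never fails: for any group of Poisson
diffeomorphisms, the quotient defined by the invariant Hamiltonians
with complete flows is a disjoint union of Hausdorff symplectic
manifolds. For proper actions these are the optimal reduced spaces.
\end{abstract}

\section{Introduction}

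Let $G$ be a Lie group acting canonically on a Poisson manifold
$(M,\{\cdot,\cdot\})$. Such an action need not have a momentum map, so
the reduction of Marsden and Weinstein~\cite{mw} is not always
available. Ortega and Ratiu~\cite{or optimal} proposed as a substitute
the {\bfi optimal momentum map} $\J$, whose level sets are the sets
reachable along the flows of invariant Hamiltonians.
Ortega~\cite[Theorem 3.1]{ortega} proved that
$M_\rho:=\J^{-1}(\rho)/G_\rho$ is a symplectic quotient manifold under
two hypotheses: $G$ acts properly on $M$, and the isotropy subgroup
$G_\rho$ acts properly on $\J^{-1}(\rho)$.

The second hypothesis is presented in~\cite{ortega} as a real
restriction, on the strength of an example, and it has been retained
in later accounts~\cite{optimal reduction, or reduced, for}. Jotz and
Ratiu~\cite{jr}, who extend the theory to Dirac manifolds, likewise
state that the isotropy action is not proper in general. The results
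closest to ours approach the problem from the orbit space of a proper
action. \'Sniatycki~\cite{sniatycki} showed that the orbits of locally
complete families of vector fields on a subcartesian space are
manifolds, and applied this to the Hamiltonian vector fields on $M/G$.
Fernandes, Ortega, and Ratiu~\cite[Theorem 2.14]{for} identified the
symplectic leaves of the strata of $M/G$ with the optimal orbit reduced
spaces. For proper actions these results put a symplectic structure on
the set $M_\rho$, but they do not show that the $G_\rho$--action is
proper.

Much less is known when the $G$--action is not proper. The irrational
flow on $T^\ast\T^2$ (see~\cite{bl}) is the standard warning that
quotients may then behave badly. Ortega~\cite{dual pairs} extended the
distribution that defines $\J$ to arbitrary actions, and defined the
symplectic leaves of the quotient as accessible sets. We know of no
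general theorem that makes these sets into symplectic manifolds.

In this note we first prove that the hypothesis on $G_\rho$ is always
satisfied for a proper action. This is a special case of a fact about
invariant singular foliations that also covers the Dirac setting. We
then ask whether the theorem holds with no properness at all. As
stated it does not, even when $M$ is symplectic, the action is free,
and $G_\rho$ is trivial. Theorem~\ref{main} determines exactly when it
does. Theorem~\ref{separated} shows that a slightly coarser quotient,
built from the invariant Hamiltonians with complete flows, is a
symplectic manifold for every action and every $\rho$. Two examples
show that these Hamiltonians cannot be replaced there either by all
global or by all local invariant functions.

\section{The optimal momentum map of an arbitrary canonical action}

The manifold $M$ and the Lie group $G$ are Hausdorff and second
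countable. The action of $G$ is smooth and canonical, and it is not
assumed to be proper unless we say so. Immersed submanifolds always
carry their own manifold topology. We write $X_h=\{\cdot,h\}$, so that
the form $\omega$ of a symplectic leaf satisfies
$\omega(X_f,v)=\dd f\cdot v$. We denote by $\g\cdot m$ the tangent
space at $m$ to the $G$--orbit.

There are two natural families of invariant Hamiltonians:
\begin{eqnarray*}
\Floc&:=&\{f\in C^\infty(U)^G\mid U\subset M\mbox{ open and
$G$--invariant}\},\\
\Fc&:=&\{f\in C^\infty(M)^G\mid X_f\mbox{ is complete}\}.
\end{eqnarray*}
The first one is used in~\cite{dual pairs}, where complete generating
families are also considered. From now on $\F$ stands for either of
the two. Let $\Gamma$ be the set of finite compositions of flows
$F^f_t$ of the vector fields $X_f$, $f\in\F$. Each $\gamma\in\Gamma$
is a $G$--equivariant Poisson diffeomorphism between invariant open
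sets. Hence $f\circ\gamma\in\F$ and $\gamma^\ast X_f=X_{f\circ\gamma}$
for all $f\in\F$, and $\Gamma$ preserves the distribution
\[
A_G'(m):=\operatorname{span}\{X_f(m)\mid f\in\F\mbox{ defined at }m\}.
\]
By the theorem of Stefan and Sussmann~\cite{stefan, sussmann}, $A_G'$
is integrable and its leaves are the $\Gamma$--orbits. They are
{\bfi initial} submanifolds: a smooth map into $M$ with values in a
leaf is smooth as a map into that leaf. The {\bfi optimal momentum
map} is the projection $\J:M\rightarrow M/A_G'$ onto the set of
leaves. Since $G$ commutes with $\Gamma$ it permutes the leaves, and
$G_\rho$ denotes the stabilizer of $\J^{-1}(\rho)$.

In~\cite{ortega} the distribution $A_G'$ is defined by means of all of
$C^\infty(M)^G$. The next lemma shows that for proper actions both of
our choices give back that definition.

\begin{lemma}
\label{cutoff}
If the action is proper, then every $f\in\Floc$ agrees with an element
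of $\Fc$ near any given point of its domain, and $\Fc$ separates the
$G$--orbits. For an arbitrary action on a compact manifold,
$\Fc=C^\infty(M)^G$.
\end{lemma}

\noindent\textbf{Proof.\ \ } An invariant vector field supported in
$G\cdot C$, with $C$ compact, is complete, because a uniform time of
existence on $C$ is also one on $G\cdot C$. This gives the last claim.
For a proper action, the Slice Theorem~\cite{palais} provides an
invariant function $\chi$ equal to $1$ near a given point $m$, whose
support has the form $G\cdot C$ and lies in any prescribed invariant
neighborhood of $m$. Taking for this neighborhood the domain of $f$
gives $\chi f\in\Fc$. Taking the complement of another orbit, which is
closed, gives the separation. \quad $\blacksquare$

\medskip

Every subgroup $S$ of $G$ has a unique Lie group structure that makes
it an initial submanifold, and its Lie algebra is
$\{\xi\in\g\mid\exp(\R\xi)\subset S\}$; see~\cite[Chapter III,
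\S4.5]{bourbaki}. We give $G_\rho$ this structure, as in~\cite{ortega}.
Its action on the initial submanifold $\J^{-1}(\rho)$ is then smooth.

Fix $\rho$ and put $L:=\J^{-1}(\rho)$. This set lies in one symplectic
leaf of $M$. Let $\sigma$ be the pullback to $L$ of the form of that
leaf. It is a closed two--form, and $\sigma(X_f,v)=\dd f\cdot v$ for
$f\in\F$. Its kernel at $m$ is therefore
\begin{equation}
\label{kernel}
K_m=\{v\in A_G'(m)\mid \dd f(m)\cdot v=0\mbox{ for all }f\in\F
\mbox{ defined at }m\}.
\end{equation}
For proper actions, parts (ii) and (iii) of the following proposition
are essentially contained in~\cite[Proposition 2.1]{optimal reduction}.

\begin{proposition}
\label{basic}
\begin{description}
\item[(i)] The form $\sigma$ has constant rank, which we denote by $2n$.
\item[(ii)] All the points of $L$ have the same isotropy subgroup
$H\subset G$. It is a closed normal subgroup of $G_\rho$, and
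$G_\rho/H$ acts freely on $L$.
\item[(iii)] For every $m\in L$ we have
$\g_\rho\cdot m=\g\cdot m\cap T_mL\subset K_m$. If
$K_m\subset\g\cdot m$ at one point $m\in L$, then
$K_z=\g_\rho\cdot z$ for all $z\in L$.
\end{description}
\end{proposition}

\noindent\textbf{Proof.\ \ } {\bf (i)} $\Gamma$ is transitive on $L$,
and it preserves $\sigma$ because $\sigma(X_f,X_h)=\{f,h\}$.

\noindent{\bf (ii)} The elements of $\Gamma$ are equivariant and
injective, so they preserve isotropy subgroups. Clearly
$H\subset G_\rho$, and $gHg^{-1}=G_{g\cdot m}=H$ for $g\in G_\rho$.

\noindent{\bf (iii)} The inclusion $\g_\rho\cdot m\subset T_mL$ holds
because $G_\rho$ acts smoothly on $L$. Conversely, suppose that
$\xi_M(m)\in T_mL$. As $\Gamma$ preserves $\xi_M$, this vector field is
tangent to $L$ everywhere. Thus $\exp(t\xi)\cdot m\in L$ for small $t$.
It follows that $\exp(t\xi)\in G_\rho$ for small $t$, hence for all
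$t$, and $\xi\in\g_\rho$. Invariant functions are constant on orbits,
so $\g_\rho\cdot m\subset K_m$ by~(\ref{kernel}). The last claim holds
because, by (i) and (ii), the dimensions of $K_z$ and $\g_\rho\cdot z$
do not depend on $z$. \quad $\blacksquare$

\medskip

The vectors $X_f(m)$ span $T_mL$. Hence $2n$ is the largest size of an
invertible matrix of brackets of elements of $\F$ at $m$. We call
$\ff=(f_1,\ldots,f_{2n})\in\F^{2n}$ a {\bfi transverse system} at $m$
if the matrix $c:=(\{f_i,f_j\})$ is invertible at $m$. We then write
$U_\ff$ for the invariant open set on which $c$ is defined and
invertible. A quotient of $L$ is called a {\bfi regular quotient
manifold} if it has a smooth structure, not necessarily Hausdorff, for
which the projection is a submersion. Such a structure is unique.

\begin{lemma}
\label{descent}
\begin{description}
\item[(i)] On $L\cap U_\ff$ a transverse system $\ff$ is a submersion
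into $\R^{2n}$ with kernel $K$, and
\begin{equation}
\label{local form}
\sigma=-\sum_{i<j}(c^{-1})_{ij}\,\dd f_i\wedge\dd f_j.
\end{equation}
\item[(ii)] Let $\pi:L\rightarrow S$ be a surjection onto a set.
Suppose that each point of $L$ has a transverse system $\ff$ and an
open neighborhood $O\subset L\cap U_\ff$ such that $O$ is a union of
fibers of $\pi$, these fibers are exactly the fibers of $\ff|_O$, and
$c$ is constant on each of them. Then $S$ is a regular quotient
manifold, and it has a unique symplectic form whose pullback is
$\sigma$.
\end{description}
\end{lemma}

\noindent\textbf{Proof.\ \ } {\bf (i)} Since
$\dd f_i\cdot X_{f_j}=c_{ij}$, the map $\ff$ is a submersion. Its
kernel contains $K$ and has the same dimension. Both sides
of~(\ref{local form}) vanish when one argument lies in $K$, and both
take the value $c_{kl}$ on $(X_{f_k},X_{f_l})$.

\noindent{\bf (ii)} Give $S$ the quotient topology. As $\ff|_O$ is an
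open map, it induces a homeomorphism from the open set $\pi(O)$ onto
$\ff(O)$. Two such charts are smoothly related because $\ff|_O$ has
smooth local sections, and in these charts $\pi$ is a submersion. The
matrix $c$ descends to $\pi(O)$, so~(\ref{local form}) exhibits
$\sigma|_O$ as the pullback of a nondegenerate form. Since $\pi^\ast$
is injective, these local forms are unique, agree on overlaps, and are
closed. \quad $\blacksquare$

\medskip

The next lemma isolates what is really used in the nondegeneracy
argument of~\cite{ortega}. We say that $m$ has a {\bfi reductive tube}
if some invariant open neighborhood of $m$ is equivariantly
diffeomorphic to $G\times_HV_0$, with $m=[e,0]$. Here $H=G_m$, and
$V_0$ is an invariant open neighborhood of the origin in a completely
reducible representation $V$ of $H$. By the Slice Theorem, every point
of a proper $G$--manifold has a reductive tube.

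\begin{lemma}
\label{tube}
If $\F=\Floc$ and $m$ has a reductive tube, then
$K_m\subset\g\cdot m$.
\end{lemma}

\noindent\textbf{Proof.\ \ } A vector $v\in K_m$ is a combination of
values of invariant vector fields, so it is fixed by $H$. Its component
$w\in V$ in the $H$--invariant splitting $T_mM=\g\cdot m\oplus V$ is
then fixed as well. If $w\neq0$, complete reducibility gives an
$H$--invariant linear form $\ell$ on $V$ with $\ell(w)\neq0$. The
function $f([g,s]):=\ell(s)$ belongs to $\Floc$ and
$\dd f(m)\cdot v=\ell(w)\neq0$, which contradicts~(\ref{kernel}).
\quad $\blacksquare$

\medskip

The last result of this section involves no Poisson geometry. Its
proof is modeled on that of Cartan's closed subgroup theorem.

\begin{proposition}
\label{proper}
Let $G$ act properly on a manifold $M$, permuting the leaves of a
singular foliation in the sense of Stefan. Then the stabilizer $G_L$
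of any leaf $L$, with its initial Lie group structure, acts properly
on $L$.
\end{proposition}

\noindent\textbf{Proof.\ \ } Let $g_j\in G_L$, and suppose that
$z_j\rightarrow z$ and $g_j\cdot z_j\rightarrow z'$ in $L$. We must
find a subsequence of $(g_j)$ that converges in $G_L$. As the
$G$--action is proper, we may assume that $g_j\rightarrow g$ in $G$.
Then $g\cdot z=z'$, so $g\in G_L$. Replacing $g_j$ by $g^{-1}g_j$, we
may assume that $g=e$ and $z'=z$.

Choose a complement $\mathfrak{q}$ to the Lie algebra $\g_L$ of $G_L$.
For large $j$ write $g_j=\exp(\eta_j)\exp(\xi_j)$, where
$\eta_j\in\mathfrak{q}$ and $\xi_j\in\g_L$ tend to zero. Since
$\exp(\xi_j)\rightarrow e$ in $G_L$, it suffices to show that
$\eta_j=0$ for large $j$. Put $k_j:=\exp(\eta_j)\in G_L$ and
$y_j:=\exp(\xi_j)\cdot z_j$. Both $y_j$ and $k_j\cdot y_j$ tend to $z$
in $L$.

Take a foliated chart $W$ centered at $z$, with transverse coordinate
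$\tau$. Thus $P:=\tau^{-1}(0)$ is an open neighborhood of $z$ in $L$,
and $\tau(L\cap W)$ is countable. Let $P'$ be a connected open
neighborhood of $z$ with compact closure in $P$. For large $j$ we have
$k_j\cdot P'\subset L\cap W$, $y_j\in P'$, and $k_j\cdot y_j\in P$. The
set $\tau(k_j\cdot P')$ is then connected, countable, and contains $0$.
Consequently
\[
\tau(\exp(\eta_j)\cdot y)=0=\tau(y)\qquad\mbox{for all }y\in P'.
\]
Suppose that infinitely many $\eta_j$ are nonzero. Along a subsequence,
$\eta_j/\|\eta_j\|$ converges to a unit vector $\eta\in\mathfrak{q}$.
Dividing the last identity by $\|\eta_j\|$ and passing to the limit, we
get $\dd\tau\cdot\eta_M=0$ on $P'$. Hence $\eta_M$ is tangent to $P'$,
and $\exp(t\eta)\cdot z\in L$ for small $t$. This implies that
$\eta\in\g_L$, a contradiction. \quad $\blacksquare$

\section{The reduction theorems}

Let $\pi_\rho:\J^{-1}(\rho)\rightarrow M_\rho:=\J^{-1}(\rho)/G_\rho$ be
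the projection. We say that $\rho$ is {\bfi reducible} if $M_\rho$ is a
regular quotient manifold with a symplectic form $\omega_\rho$ such that
\begin{equation}
\label{reduced form}
\pi_\rho^\ast\omega_\rho(m)(X_f(m),X_h(m))=\{f,h\}(m)
\end{equation}
for all $m\in\J^{-1}(\rho)$ and all $f,h\in\F$ defined at $m$. This
identity is equivalent to $\pi_\rho^\ast\omega_\rho=\sigma$.

\begin{theorem}[Optimal reduction by arbitrary canonical actions]
\label{main}
Let $G$ be a Lie group acting canonically on the Poisson manifold
$(M,\{\cdot,\cdot\})$. Let $\J$ be the optimal momentum map defined by
$\F=\Floc$ or by $\F=\Fc$, and let $\rho\in M/A_G'$.
\begin{description}
\item[(i)] If $G$ acts properly on $M$, then $G_\rho$ acts properly on
$\J^{-1}(\rho)$, the value $\rho$ is reducible, and $M_\rho$ is
Hausdorff.
\item[(ii)] For an arbitrary action, $\rho$ is reducible if and only if
at one point $m\in\J^{-1}(\rho)$, and then at all of them,
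\begin{equation}
\label{criterion}
A_G'(m)\cap\bigcap_{f}\ker\dd f(m)\ \subset\ \g\cdot m,
\end{equation}
where $f$ runs over the elements of $\F$ defined at $m$.
\item[(iii)] If $\rho$ is reducible, then $\pi_\rho$ is a principal
$G_\rho/H$--bundle. Its base is Hausdorff if and only if $G_\rho/H$
acts properly, and this is always the case when $\F=\Fc$.
\end{description}
\end{theorem}

When~(\ref{criterion}) fails, the orbits of $G_\rho$ are smaller than
the null leaves of $\sigma$ and a coarser quotient is needed. Write
$z\sim z'$ if $f(z)=f(z')$ for all $f\in\Fc$. We call
$\sep:=M/\!\sim$ the {\bfi separated quotient}. By Lemma~\ref{cutoff}
it equals $M/G$ for a proper action, and for compact $M$ it is the
quotient defined by all the smooth invariant functions. Let $S_\rho$
be the image of $\J^{-1}(\rho)$ in $\sep$, and let
$\kappa_\rho:\J^{-1}(\rho)\rightarrow S_\rho$ be the projection.

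\begin{theorem}[Symplectic decomposition of the separated quotient]
\label{separated}
Let $G$ be any group of Poisson diffeomorphisms of
$(M,\{\cdot,\cdot\})$, and let $\J$ be defined by $\F=\Fc$.
\begin{description}
\item[(i)] For every $\rho$, the set $S_\rho$ is a Hausdorff regular
quotient manifold of $\J^{-1}(\rho)$, and $\kappa_\rho$ is a locally
trivial fibration. There is a unique symplectic form $\Omega_\rho$ on
$S_\rho$ with $\kappa_\rho^\ast\Omega_\rho=\sigma$. Each $f\in\Fc$
induces a smooth function on $S_\rho$, and $X_f$ projects to the
Hamiltonian vector field of that function.
\item[(ii)] Two of the sets $S_\rho$ are either disjoint or equal as
symplectic manifolds. Hence $\sep$ is a disjoint union of symplectic
manifolds.
\item[(iii)] Suppose that $G$ is a Lie group acting smoothly. If
(\ref{criterion}) holds, the natural map $M_\rho\rightarrow S_\rho$ is
a covering and a local symplectomorphism. If the action is proper, it
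is a symplectomorphism.
\end{description}
\end{theorem}

\begin{remark}
\normalfont
Theorem~\ref{main}(i) is the theorem of~\cite{ortega} with the
hypothesis on $G_\rho$ deleted. Proposition~\ref{proper} applies
equally to the two Dirac optimal momentum maps of~\cite{jr}, whose
level sets are leaves of integrable distributions permuted by a proper
action. The isotropy actions are therefore proper in that setting too.
\quad $\blacklozenge$
\end{remark}

\begin{remark}
\normalfont
For $G=\{e\}$, Theorem~\ref{separated} is the decomposition of $M$
into symplectic leaves. In general $S_\rho$ can be thought of as a
coadjoint orbit of the group $\Gamma$, in the spirit of Kirillov,
Kostant, and Souriau. In contrast with~\cite{sniatycki}, we do not
assume that the quotient is subcartesian. The use of complete flows to
trivialize $\kappa_\rho$ is borrowed from the construction of the basic
fibration of a transversally complete foliation~\cite{molino}.
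\quad $\blacklozenge$
\end{remark}

Condition~(\ref{criterion}) holds well beyond the class of proper
actions. The following statement is immediate from
Theorem~\ref{main}(ii) and Lemma~\ref{tube}.

\begin{corollary}
\label{sufficient}
Let $\F=\Floc$. Then $\rho$ is reducible as soon as $\J^{-1}(\rho)$
contains one point $m$ that has a reductive tube, or at which the
differentials of the invariant functions span the annihilator of
$\g\cdot m$.
\end{corollary}

\begin{example}
\normalfont
{\bf Reductive groups.} Let $G\subset\mathrm{GL}(N,\R)$ be a closed
subgroup of the form $(G\cap\mathrm{O}(N))\exp\mathfrak{p}$, where
$\mathfrak{p}$ is the space of symmetric matrices in $\g$. Let
$M\subset\R^N$ be an invariant locally closed submanifold with any
invariant Poisson structure. The slice theorem for real reductive
groups~\cite[\S3, Theorem 3.1]{hss} provides a reductive tube at each
zero of the gradient map, and in particular at each point of minimal
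norm in its orbit. Every orbit that is closed in $\R^N$ contains such a
point. Hence, for $\F=\Floc$, every $\rho$ whose level set meets a
closed orbit is reducible, even when the isotropy subgroup $H$ is
noncompact. \quad $\blacklozenge$
\end{example}

\begin{example}
\normalfont
{\bf A non-Hausdorff reduced space.} Let $\R$ act on
$\R^2\setminus\{0\}$ by $(q_1,q_2)\mapsto(e^\lambda q_1,e^{-\lambda}q_2)$,
lift the action to the cotangent bundle, and take $\F=\Floc$. The
action is free, and it is proper on each of the open sets
$\{q_1\neq0\}$ and $\{q_2\neq0\}$. Hence $A_G'$ is the kernel of
$\dd(q_1p_1-q_2p_2)$, and every $\rho$ is reducible. The connected
hypersurface $q_1p_1=q_2p_2$ is a level set of $\J$, with $G_\rho=\R$.
In its quotient, the classes of the zero covectors at $(1,0)$ and
$(0,1)$ cannot be separated, since $(1,\epsilon)$ and $(\epsilon,1)$
lie in the same orbit for $\epsilon>0$. \quad $\blacklozenge$
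\end{example}

\begin{example}
\normalfont
{\bf The torus action of~\cite[Example 3.5]{ortega}.} This is the
example meant to show that $G_\rho$ can act improperly. The manifold is
$(\R/2\pi\Z)^4$ with the form
$\dd\theta_1\wedge\dd\theta_2+\sqrt2\,\dd\psi_1\wedge\dd\psi_2$, and
$(\phi_1,\phi_2)\in(\R/2\pi\Z)^2$ acts by adding $\phi_j$ to both
$\theta_j$ and $\psi_j$. The invariant functions are the functions of
the differences $\theta_j-\psi_j$. The level set through $m$ is
therefore the injectively immersed plane
\[
(s_1,s_2)\longmapsto m+\left(s_1,\,s_2,\,-s_1/\sqrt2,\,-s_2/\sqrt2\right),
\]
in the coordinates $(\theta_1,\theta_2,\psi_1,\psi_2)$. An element
$(\phi_1,\phi_2)$ preserves it exactly when
$\phi_j\equiv s_j\equiv-s_j/\sqrt2$ modulo $2\pi$ for some $(s_1,s_2)$,
that is, when $\phi_j\equiv s_j$ with $s_j\in a\Z$, where
$a:=2\pi/(1+1/\sqrt2)$. Thus $G_\rho\simeq\Z^2$ acts on
$\J^{-1}(\rho)\simeq\R^2$ by the translations of the lattice $a\Z^2$.
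This action is proper, and $M_\rho$ is a symplectic two--torus.

The argument in~\cite{ortega} takes distinct elements $g_j\in G_\rho$
that tend to the identity of $G$, and asserts that
$g_j\cdot z_j\rightarrow z$ in $\J^{-1}(\rho)$ whenever
$z_j\rightarrow z$ there. This convergence holds in $M$. In the
manifold $\J^{-1}(\rho)$, however, the sequence $g_j\cdot z_j$ leaves
every compact set. \quad $\blacklozenge$
\end{example}

\begin{example}
\label{counterexample}
\normalfont
{\bf A level set with no symplectic quotient.} We construct a free
action of $\Z$ on a symplectic manifold for which $G_\rho$ is trivial
and $\rho$ is not reducible. The ingredient is a smooth coboundary with
a nonsmooth transfer function over a Liouville rotation, a classical
device in ergodic theory (see~\cite{furstenberg}). Let $\T=\R/\Z$ and
\[
q_k:=2^{k!},\qquad \alpha:=\sum_{k\geq1}q_k^{-1},\qquad
u(x):=\sum_{k\geq1}2^{-k}\cos(2\pi q_kx),\qquad
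\psi(x):=u(x+\alpha)-u(x).
\]
The number $\alpha$ is irrational and $u$ is continuous. The distance
from $q_k\alpha$ to $\Z$ is at most $2q_k^{-k}$, so the Fourier
coefficients of $\psi$ decay rapidly and $\psi$ is smooth. Moreover,
\begin{equation}
\label{coboundary}
\mbox{if $a\psi'=v(\cdot+\alpha)-v$ with $a\in\R$ and $v\in C^0(\T)$,
then $a=0$.}
\end{equation}
Indeed, the $q_k$--th Fourier coefficient of $v$ must be
$2\pi i\,a\,q_k2^{-k-1}$, which is unbounded if $a\neq0$.

Let $M:=\T\times\R\times\T^3\times\R$, with coordinates
$(x,y,\theta,p)$. Put $\nu:=(1,\sqrt2,\sqrt3)$ and
$Y:=\sum_i\nu_i\partial_{\theta_i}$. The integral curves of $Y$ are
dense in $\T^3$. We give $M$ the nondegenerate Poisson tensor
$\partial_x\wedge\partial_y+Y\wedge\partial_p+
\partial_{\theta_2}\wedge\partial_{\theta_3}$, for which
\[
X_f=f_y\,\partial_x-f_x\,\partial_y+f_p\,Y-(Yf)\,\partial_p
+f_{\theta_3}\,\partial_{\theta_2}-f_{\theta_2}\,\partial_{\theta_3}.
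\]
The time one flow of the Hamiltonian $\psi(x)p$, followed by a rotation
in $x$, is the symplectomorphism
\[
\varphi(x,y,\theta,p):=
\left(x+\alpha,\ y-\psi'(x)p,\ \theta+\psi(x)\nu,\ p\right).
\]
It generates a free action of $G=\Z$.

Let $m=(x_0,y_0,\theta_0,0)$, and let $f\in\Floc$ be defined at $m$.
The continuous loop
$z(x):=(x,y_0,\theta_0+(u(x)-u(x_0))\nu,0)$ satisfies
$\varphi(z(x))=z(x+\alpha)$. As the rotation by $\alpha$ is minimal,
this loop lies in the domain of $f$, and every continuous invariant
function is constant on it. This applies to $f$, and also to $Yf$ and
$f_y$, because $\varphi$ preserves $Y$ and $\partial_y$. Put
$a:=(Yf)(m)$ and $b:=f_y(m)$. Differentiating $f\circ\varphi=f$ with
respect to $x$ and to $p$ at the point $z(x)$ gives
\[
f_x(z(x))=f_x(z(x+\alpha))+a\psi'(x),\qquad
f_p(z(x))=f_p(z(x+\alpha))-b\psi'(x).
\]
By~(\ref{coboundary}), $a=b=0$. Since $m$ was arbitrary, $Yf$ vanishes
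wherever $p=0$. Hence $f(x,y_0,\theta_0,0)=f(z(x))=f(m)$ for $x$ near
$x_0$, and $f_x(m)=0$. We conclude that $X_f(m)$ is tangent to the
factor $\T^3$.

Conversely, $p$ is invariant and $X_p=Y$. Let $W$ be a small ball in
$\T^3$ around $\theta_0-u(x_0)\nu$, and let $\phi_i$ be a branch of
$\theta_i-\nu_i\theta_1$ on $W$, for $i=2,3$. The function
$\phi_i(\theta-u(x)\nu)$ is defined and invariant on an invariant open
neighborhood of $m$. It is smooth, because locally it differs from
$\theta_i-\nu_i\theta_1$ by a constant. The Hamiltonian vector fields
of these two functions are $-\partial_{\theta_3}$ and
$\partial_{\theta_2}$. For $\F=\Floc$ we therefore have
\[
\J^{-1}(\rho)=\{x_0\}\times\{y_0\}\times\T^3\times\{0\},\qquad
G_\rho=\{0\},\qquad K=\R Y.
\]
In particular $\rho$ is not reducible. More is true: $\sigma$ is not
the pullback of a symplectic form under any submersion. Such a
submersion would take values in a surface and be constant on the dense
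integral curves of $Y$, which is impossible. So
Theorem~\ref{separated}(i) has no analog for $\Floc$.

A globally defined invariant function is constant on each of these
tori, so its Hamiltonian vector field at $m$ is a multiple of $Y$. For
$\F=\Fc$ the level set through $m$ is thus an integral curve of $Y$.
Again $G_\rho$ is trivial and $M_\rho\simeq\R$ is not symplectic, while
$S_\rho$ is a point. \quad $\blacklozenge$
\end{example}

\begin{corollary}
Let $G$ be a connected Lie group and fix either choice of $\F$. Then
every value $\rho$ of every canonical $G$--action is reducible if and
only if $G$ is compact.
\end{corollary}

\noindent\textbf{Proof.\ \ } Compact groups act properly, so
Theorem~\ref{main}(i) applies to them. By the Cartan--Malcev--Iwasawa
theorem~\cite[Chapter XV]{hochschild}, a noncompact connected group $G$
contains a closed subgroup $\Lambda\simeq\Z$. Let $\Lambda$ act on the
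manifold $M$ of Example~\ref{counterexample}. Give $G\times_\Lambda M$
the Poisson structure induced by that of $M$ and the zero structure on
$G$. Then $G$ acts canonically on it, and Hamiltonian vector fields are
tangent to the fibers over $G/\Lambda$. Restriction to the fiber $M$
over $e\Lambda$ identifies the family $\F$ of the $G$--action with that
of the $\Lambda$--action. The level sets found in
Example~\ref{counterexample} are therefore level sets for $G$. An
element of $G$ that preserves one of them lies in $\Lambda$, and hence
is trivial. \quad $\blacksquare$

\begin{example}
\normalfont
{\bf The role of completeness.} One cannot replace $\Fc$ by
$C^\infty(M)^G$ in Theorem~\ref{separated}. Let $M$ be the set of
$(w,s,t,r)\in\R^2\times\R^3$ such that $w\neq0$ or $t>0$. Give it the
Poisson tensor $R\wedge\partial_s+\partial_t\wedge\partial_r$, where
$R:=w_1\partial_{w_2}-w_2\partial_{w_1}$, and let $\R$ act by
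$w\mapsto e^\lambda w$. A global invariant function does not depend on
$w$ where $t>0$, nor, by continuity, where $t=0$. The functions $s$,
$t$, $r$ are invariant, and so are the functions $\chi(t)w_j/|w|$ with
$\chi$ supported in $t<0$. At the points with $w\neq0$, the
distribution $\{X_f\mid f\in C^\infty(M)^G\}$ thus has rank four for
$t<0$ and rank three for $t\geq0$. Its rank jumps along the
trajectories of $X_r=\partial_t$, so it is not integrable. Its
accessible sets through these points are the symplectic leaves
$|w|={\rm const}$. On these the form is nondegenerate, and yet the
quotient by the invariant functions collapses the $w$--circles over
$t\geq0$. \quad $\blacklozenge$
\end{example}

\medskip

\noindent\textbf{Proof of Theorem~\ref{separated}, parts (i) and
(ii).\ \ } We use only Proposition~\ref{basic}(i) and
Lemma~\ref{descent}, neither of which involves a Lie structure on $G$.
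Since the flows are complete, $\Gamma$ is a group of diffeomorphisms of
$M$. It preserves $\Fc$, and therefore also the relation $\sim$. For
$f,h\in\Fc$ the bracket
$\{f,h\}=\frac{d}{dt}\big|_{t=0}f\circ F^h_t$ is constant on
equivalence classes, because each function $f\circ F_t^h$ lies in $\Fc$.

Let $m\in L=\J^{-1}(\rho)$, let $\ff$ be a transverse system at $m$,
and put $C:=\{y\in L\mid y\sim m\}$. The matrix $c$ is constant on $C$,
so $C\subset U_\ff$. By Lemma~\ref{descent}(i), each $y\in C$ has a
neighborhood in $L$ in which the level set $\{\ff=\ff(m)\}$ is a
connected submanifold with tangent bundle $K$. By~(\ref{kernel}), every
element of $\Fc$ is constant on this submanifold, which therefore
coincides with $C$ in that neighborhood. Thus $C$ is an embedded
submanifold of $L$ of codimension $2n$, and $TC=K|_C$.

For $t\in\R^{2n}$ define
\[
\gamma_t:=F^{f_1}_{t_1}\circ\cdots\circ F^{f_{2n}}_{t_{2n}},\qquad
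\lambda(t):=\ff(\gamma_t(m)).
\]
The Jacobian matrix of $\lambda$ at the origin is $c(m)$. We can
therefore choose an open ball $B$ around the origin on which $\lambda$
is a diffeomorphism onto an open set and $\gamma_t(m)\in U_\ff$.
Consider the smooth map
\begin{equation}
\label{trivialization}
\Psi:B\times C\longrightarrow L,\qquad \Psi(t,y):=\gamma_t(y).
\end{equation}
Since $\gamma_t(y)\sim\gamma_t(m)$, the image of $\Psi$ lies in $U_\ff$
and $\ff(\Psi(t,y))=\lambda(t)$. This identity recovers $t$ as a smooth
function of $\Psi(t,y)$, and each $\gamma_t$ is a diffeomorphism of
$L$. Hence $\Psi$ is an injective immersion. As the dimensions agree,
it is a diffeomorphism onto an open set $O\subset L$.

If $z\in L$ and $z\sim\gamma_t(m)$, then $\gamma_t^{-1}(z)\in C$. So
each set $\gamma_t(C)$ is a whole fiber of $\kappa_\rho$, and for
$t\in B$ these sets are exactly the fibers of $\ff|_O$.
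Lemma~\ref{descent}(ii) now provides the smooth structure of $S_\rho$
and the form $\Omega_\rho$, and $\Psi$ is a local trivialization of
$\kappa_\rho$. Each $f\in\Fc$ is constant on the fibers of the
submersion $\kappa_\rho$, and so induces a smooth function $\bar f$ on
$S_\rho$. These functions separate points, so $S_\rho$ is Hausdorff.
The identity $\sigma(X_f,\cdot)=\dd f$ shows that $X_f$ projects to
$X_{\bar f}$. This proves (i).

The sets $S_\rho$ are the orbits of $\Gamma$ in $\sep$, so two of them
are disjoint or equal. The integer $n$, the admissible choices of $\ff$
and $B$, and the classes of the points $\gamma_t(m)$ are determined by
the values at $m$ of the elements of $\Fc$ and of their brackets. They
therefore depend only on the class of $m$, and not on the level set
that contains $m$. The same is then true of the chart of $S_\rho$
around this class, and of the expression~(\ref{local form}) of
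$\Omega_\rho$ in that chart. This proves (ii). \quad $\blacksquare$

\medskip

\noindent\textbf{Proof of Theorem~\ref{main} and of
Theorem~\ref{separated}(iii).\ \ } By~(\ref{kernel}),
condition~(\ref{criterion}) says that $K_m\subset\g\cdot m$.

Suppose first that $\rho$ is reducible, and let $m\in L$. The fiber of
the submersion $\pi_\rho$ through $m$ is a submanifold of $L$. Its
tangent space at $m$ is $K_m$, because $\omega_\rho$ is nondegenerate.
This fiber is contained in the orbit $G\cdot m$, which is an initial
submanifold of $M$ with tangent space $\g\cdot m$ at $m$
(see~\cite[5.14]{kms}). Hence $K_m\subset\g\cdot m$.

Conversely, suppose that~(\ref{criterion}) holds at one point. By
Proposition~\ref{basic}(iii), $K_z=\g_\rho\cdot z$ for all $z\in L$.
Let $m\in L$ be arbitrary and let $\ff$ be a transverse system at $m$.
By Lemma~\ref{descent}(i) there is a submanifold
$\Sigma\subset L\cap U_\ff$ through $m$ that $\ff$ maps
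diffeomorphically onto an open subset of $\R^{2n}$. Put $Q:=G_\rho/H$
and consider
\[
\Theta:Q\times\Sigma\longrightarrow L,\qquad \Theta(q,s):=q\cdot s.
\]
If $q\cdot s=q'\cdot s'$, then $\ff(s)=\ff(s')$ by the invariance of
$\ff$. Hence $s=s'$, and $q=q'$ because $Q$ acts freely. So $\Theta$ is
injective. Its derivative at $(e,s)$ is an isomorphism, since
\[
T_sL=K_s\oplus T_s\Sigma=\g_\rho\cdot s\oplus T_s\Sigma
\]
and the action of $Q$ is free. By equivariance, $\Theta$ is a
diffeomorphism onto an open $G_\rho$--invariant set
$O\subset L\cap U_\ff$. The fibers of $\ff|_O$ are the
$G_\rho$--orbits in $O$, and the invariant matrix $c$ is constant on
them. Lemma~\ref{descent}(ii) shows that $\rho$ is reducible. This
proves Theorem~\ref{main}(ii).

The maps $\Theta$ are equivariant local trivializations, so $\pi_\rho$
is a principal $Q$--bundle. If $Q$ acts properly, its orbit space is
Hausdorff. Conversely, suppose that $M_\rho$ is Hausdorff, and that
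$z_j\rightarrow z$ and $q_j\cdot z_j\rightarrow z'$ in $L$. Then
$\pi_\rho(z)=\pi_\rho(z')$, and a trivialization around this fiber
shows that $(q_j)$ converges. So $Q$ acts properly.

Now let $\F=\Fc$ and assume~(\ref{criterion}). The group $G_\rho$
preserves $C$, and the map $\Psi$ in~(\ref{trivialization}) is
$G_\rho$--equivariant. The part of $M_\rho$ lying over the open set
$\kappa_\rho(\Psi(B\times C))$ is therefore $B\times(C/G_\rho)$. As
$T_yC=K_y=\g_\rho\cdot y$ for all $y\in C$, the $G_\rho$--orbits are
open in $C$, and $C/G_\rho$ is discrete. Thus
$M_\rho\rightarrow S_\rho$ is a covering. It is a local
symplectomorphism because both forms pull back to $\sigma$. Since
$S_\rho$ is Hausdorff, so is $M_\rho$. This completes the proof of
Theorem~\ref{main}(iii), and proves the first claim of
Theorem~\ref{separated}(iii).

Finally, suppose that $G$ acts properly on $M$. By Lemma~\ref{cutoff},
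the two families define the same level sets and the same spaces $K_m$.
Every point has a reductive tube, so~(\ref{criterion}) holds by
Lemma~\ref{tube}, and $\rho$ is reducible. By
Proposition~\ref{proper}, $G_\rho$ acts properly on $L$, and hence
$M_\rho$ is Hausdorff. This is Theorem~\ref{main}(i). By
Lemma~\ref{cutoff} again, two equivalent points of $L$ differ by an
element of $G$, and this element lies in $G_\rho$ because $G$ permutes
the leaves. The covering $M_\rho\rightarrow S_\rho$ is therefore
injective, and so it is a symplectomorphism. \quad $\blacksquare$

\end{document}
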